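# A short proof of Boc Thaler's theorem on the shapes of wandering domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boc Thaler proved that every bounded regular domain whose closure has connected complement is an escaping wandering domain of one entire function and an oscillating wandering domain of another, with univalent iterates. We prove both statements by one short induction, using the classical Runge theorem. The two cases differ only by an exchange of two affine maps. The proof needs no interpolation, no attracting basin and no separate mechanism for oscillation. Instead, the oscillating domain returns to small discs next to its own boundary and then retraces its own past.

## 1. Introduction

Let $f$ be an entire function with iterates $f^n$. The Fatou set $F(f)$ is the largest open set on which the iterates form a normal family. The Julia set $J(f)$ is its complement. A component $U$ of $F(f)$ is a *wandering domain* if the sets $f^n(U)$, $n\ge0$, lie in distinct components of $F(f)$. It is *escaping* if $f^n\to\infty$ on $U$. It is *oscillating* if both $\infty$ and a finite constant are limits on $U$ of subsequences of $(f^n)$.

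**Theorem 1** (Boc Thaler [1, Theorems 1 and 2]). *Let $\Omega\subset\mathbb C$ be a bounded domain such that $\Omega=\operatorname{int}\overline\Omega$ and $\mathbb C\setminus\overline\Omega$ is connected. There is an entire function $f$ for which $\Omega$ is a wandering domain and all the iterates $f^n|_\Omega$ are univalent. The wandering domain can be chosen to be either escaping or oscillating.*

We prove the following statement. Theorem 1 follows by taking $K=\overline\Omega$. Throughout, "near $K$" means "on some neighbourhood of $K$".

**Theorem 2.** *Let $K\subset\mathbb C$ be a non-empty compact set with connected complement. There is an entire function $f$ such that*

1. *every $f^n$ is injective near $K$, and the sets $f^n(K)$, $n\geq 0$, are pairwise disjoint;*
2. *$\partial K\subset J(f)$, and every component of $\operatorname{int}K$ is a wandering domain of $f$.*

*In addition, we can arrange either one of the following.*

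- **(E)** *$f^n\to\infty$ uniformly on $K$.*
- **(O)** *Every point of $\partial K\cup\{\infty\}$ is the uniform limit on $K$ of a subsequence of $(f^n)$.*

### Previous proofs

The use of approximation theory to construct wandering domains goes back to Eremenko and Lyubich [2].

Boc Thaler [1] applies a Runge theorem with interpolation infinitely many times. Each step moves the current image of $\overline\Omega$ and sends the image of a nearby point to an attracting fixed point. The oscillating case takes a second, longer induction. That induction also builds and tracks the orbits of a family of shrinking discs, through which the domain returns.

The simplest proof of the escaping case known to us is that of Martí-Pete, Rempe and Waterman [4, Theorem 3.1]. They introduced the formulation for compact sets, and case (E) of Theorem 2 is due to them. Their proof uses the ordinary Runge theorem, a nested sequence of compact neighbourhoods of $K$, and finite sets that are sent into an attracting basin. To obtain oscillating orbits [4, Theorem 1.7], they use Arakelyan's theorem and an auxiliary system of strips.

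Pardo-Simón and Sixsmith [5] construct oscillating domains of prescribed shape with prescribed return times. They use an attracting basin for the boundary and a repelling fixed point for the returns.

Evdoridou, Martí-Pete and Rempe [3] obtain escaping and oscillating compact sets from a much more general realisation theorem, based on conjugacies between non-autonomous systems. Učakar [7] extends the attracting-basin scheme to unbounded sets.

### What is new

We keep Boc Thaler's framework of repeated approximation, and we control the errors in the usual way, as in [4, 5]. The new point is that a single small disc $B$ next to $K$ replaces both the attracting basin and the return mechanism.

Suppose a finite piece of the orbit of $K$ has been constructed. If $B$ is close enough to $K$, it travels alongside $K$ for this whole piece, by continuity. At the end of the piece, we send one of the two sets forward and the other one back into $B$.

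- If $K$ always goes forward, it escapes.
- If $K$ always goes back, it then follows the orbit of $B$, which leads further out than before. So $K$ oscillates.

In both cases $K$ and $B$ are torn apart, and this alone forces $\partial K\subset J(f)$.

No auxiliary orbit has to be carried from one step to the next. The only dynamical induction hypothesis is condition $(A_k)$ below, which concerns $K$ alone. In the escaping case, our proof is that of [4] with the basin, the finite sets and the prescribed nested neighbourhoods removed. The main gain is that the oscillating case then costs one more line.

The closest precedent we know is in [5], where the return set shadows the previous excursion of $K$. There it is constructed by pulling back towards the repelling fixed point, and a separate device produces the Julia set on $\partial K$. Our construction also yields the recurrence in (O), which is not part of the statement in [1]: the orbit of $\Omega$ accumulates at every point of $\partial\Omega$.

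## 2. Standard tools

We use Montel's theorem, the invariance of $F(f)$ and $J(f)$ under $f$, and the textbook form of Runge's theorem.

Call an open set $W\subset\mathbb C$ *simply connected* if each of its components is simply connected. This holds if and only if $\widehat{\mathbb C}\setminus W$ is connected. By its definition, the property is preserved by injective holomorphic maps and by disjoint unions.

**Runge's theorem** (see [6, Chapter 13]). *Every holomorphic function on a simply connected open set $W\subset\mathbb C$ is a locally uniform limit of polynomials.*

The next two lemmas are routine; compare [4, Section 2] and [7, Section 2]. We include the proofs.

**Lemma 3.** *Let $K\subset \mathbb C$ be compact with connected complement, and let $N\subset\mathbb C$ be an open set containing $K$. There is a simply connected open set $V$ with $K\subset V\subset N$.*

*Proof.* The set $\widehat{\mathbb C}\setminus N$ is a compact subset of the domain $\widehat{\mathbb C}\setminus K$. Cover it by finitely many closed spherical discs in this domain, and join the discs by finitely many paths in this domain. Let $V$ be the complement of the resulting compact connected set. ∎

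**Lemma 4.** *Let $g$ be holomorphic on an open set $W$. Suppose that $g^n$ is defined on a compact set $L$ and maps it into an open set $Y$. Then there are a compact set $C\subset W$ and $\delta>0$ such that every entire function $h$ with $|h-g|\le\delta$ on $C$ has these properties:*

- *$h^n(L)\subset Y$;*
- *if $g^n$ is injective near $L$, then so is $h^n$.*

*Proof.* Let $h_i$ be entire functions converging to $g$ locally uniformly on $W$. Since $W$ has a compact exhaustion, it suffices to show that $h_i$ has both properties for all large $i$.

Let $G\supset L$ be an open set on which $g^n$ is defined. If $z_i\to z\in G$, then $h_i^j(z_i)\to g^j(z)$ for $j\le n$, by induction on $j$. Hence $h_i^n\to g^n$ locally uniformly on $G$. This gives the first property.

Now suppose that $g^n$ is injective on $G$, and let $L'\subset G$ be a compact neighbourhood of $L$. Assume that for infinitely many $i$ there are $z_i\ne w_i$ in $L'$ with $h_i^n(z_i)=h_i^n(w_i)$. Along a subsequence, $z_i\to z$ and $w_i\to w$. Then $g^n(z)=g^n(w)$, so $z=w$. Since the derivatives also converge locally uniformly,
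$$0=\frac{h_i^n(z_i)-h_i^n(w_i)}{z_i-w_i}\longrightarrow (g^n)'(z)\ne0,$$
a contradiction. ∎

## 3. Proof of Theorem 2

For $k\ge0$ put
$$D_k=\{|z-3k|<1\},\qquad \Delta_k=\{|z|<3k-1\}.$$
Thus $\Delta_0=\varnothing$, and $\Delta_k$ contains $D_0,\dots,D_{k-1}$ but is disjoint from $D_k$.

After an affine change of coordinates, we may assume that $K\subset D_0$. Fix a sequence $(p_k)_{k\ge0}$ in $\partial K$ that has every point of $\partial K$ as a subsequential limit. Put $n_0=0$ and
$$n_{k+1}=\begin{cases}n_k+1&\text{in case (E),}\\ 2(n_k+1)&\text{in case (O).}\end{cases}$$
We consider the following condition on a holomorphic function $h$.

> $(A_k)$ The iterate $h^{n_k}$ is defined and injective near $K$, and maps $K$ into $D_k$. Each earlier image $h^j(K)$, $0\le j<n_k$, lies in one of the discs $D_0,\dots,D_{k-1}$.

Since $n_0=0$, every entire function satisfies $(A_0)$. We start with $f_0=0$.

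### The inductive step

Let $f_k$ be an entire function satisfying $(A_k)$, and write $\varphi=f_k^{n_k}$. By continuity, $K$ has an open neighbourhood $N\subset D_0$ such that $\varphi$ is injective on $N$ and the inclusions in $(A_k)$ hold with $N$ in place of $K$.

Since $p_k\in\partial K$, we can choose an open disc $B_k$, with centre $x_k$, such that
$$\overline{B_k}\subset (N\setminus K)\cap\{|z-p_k|<2^{-k}\}.$$
By Lemma 3, there is a simply connected open set $V$ with $K\subset V\subset N\setminus\overline{B_k}$. The sets $\varphi(V)$ and $\varphi(B_k)$ are disjoint simply connected open subsets of $D_k$. Hence
$$W_k=\Delta_k\cup\varphi(V)\cup\varphi(B_k)$$
is a disjoint union, and is simply connected.

Take affine bijections $\tau\colon D_k\to D_{k+1}$ ("forward") and $\beta\colon D_k\to B_k$ ("back"). Define a holomorphic function $g_k$ on $W_k$ by the following table.

| | on $\Delta_k$ | on $\varphi(V)$ | on $\varphi(B_k)$ |
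|---|:-:|:-:|:-:|
| case (E) | $f_k$ | $\tau$ | $\beta$ |
| case (O) | $f_k$ | $\beta$ | $\tau$ |

For $j<n_k$ we have $f_k^j(N)\subset\Delta_k$. So $g_k^j=f_k^j$ on $N$ for all $j\le n_k$. The iterate $g_k^{n_k+1}$ therefore acts as follows:
$$\begin{aligned}
\text{(E)}&\qquad V\xrightarrow{\ \tau\circ\varphi\ }D_{k+1},\qquad B_k\xrightarrow{\ \beta\circ\varphi\ }B_k;\\
\text{(O)}&\qquad V\xrightarrow{\ \beta\circ\varphi\ }B_k\xrightarrow{\ \tau\circ\varphi\ }D_{k+1}.
\end{aligned}$$
Each arrow is injective. Along each arrow, every image before the final one lies in one of the discs $D_0,\dots,D_k$. So in both cases $h=g_k$ satisfies $(A_{k+1})$. It also satisfies the following separation condition.

> $(S_k)$ In case (E), $h^{n_k+1}(K)\subset D_{k+1}$ and $h^{n_k+1}(x_k)\in B_k$.
>
> In case (O), $h^{n_k+1}(K)\subset B_k$ and $h^{n_k+1}(x_k)\in D_{k+1}$.

Finitely many applications of Lemma 4 give a compact set $C_k\subset W_k$ and $\varepsilon_k>0$ such that
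$$\text{every entire } h \text{ with } |h-g_k|\le2\varepsilon_k \text{ on } C_k \text{ satisfies } (A_{k+1}) \text{ and } (S_k).\tag{$*$}$$
Enlarging $C_k$ and decreasing $\varepsilon_k$, we may assume that $C_k\supset\{|z|\le3k-2\}$, and that $\varepsilon_k\le\varepsilon_{k-1}/2$ if $k\ge1$.

By Runge's theorem, there is a polynomial $f_{k+1}$ with $|f_{k+1}-g_k|\le\varepsilon_k$ on $C_k$. By $(*)$ it satisfies $(A_{k+1})$. This completes the induction.

### The limit

On $\{|z|\le 3m-2\}$ we have $g_m=f_m$, and hence $|f_{m+1}-f_m|\le\varepsilon_m$. So $(f_m)$ converges locally uniformly to an entire function $f$. For $m>k$ this disc contains $W_k$, and therefore
$$|f-g_k|\le|f_{k+1}-g_k|+\sum_{m>k}|f_{m+1}-f_m|\le\sum_{m\ge k}\varepsilon_m\le2\varepsilon_k\qquad\text{on }C_k.$$
By $(*)$, the function $f$ satisfies $(A_k)$ and $(S_k)$ for every $k$.

### Verification

*Property 1.* Each $f^{n_k}$ is injective near $K$, and $n_k\to\infty$. Hence every $f^n$ is injective near $K$.

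Each $f^n(K)$ lies in a single disc $D_{i(n)}$, and the sequence $i(n)$ is unbounded because $i(n_k)=k$. If $f^a(K)$ met $f^b(K)$ for some $a<b$, then $i(a+j)=i(b+j)$ for all $j\ge0$. The sequence $i(n)$ would be eventually periodic and hence bounded. So the sets $f^n(K)$ are pairwise disjoint.

*Property 2.* Let $p\in\partial K$. Along a subsequence, $x_k\to p$. By $(S_k)$, one of the points $f^{n_k+1}(p)$ and $f^{n_k+1}(x_k)$ has modulus less than $1$, and the other has modulus greater than $2$. So the iterates are not equicontinuous at $p$ in the spherical metric. Thus $\partial K\subset J(f)$.

On $\operatorname{int}K$ the iterates omit the half-plane $\{\operatorname{Re}z<-1\}$, so $\operatorname{int}K\subset F(f)$ by Montel's theorem.

Let $U$ be a component of $\operatorname{int}K$, and let $n\ge0$. Then $f^n(U)$ is a connected open subset of $F(f)$. Since $\overline U$ is compact,
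$$\partial f^n(U)\subset f^n(\partial U)\subset f^n(\partial K)\subset J(f).$$
So each $f^n(U)$, including $U$ itself, is a component of $F(f)$. These components are distinct by Property 1. Hence $U$ is a wandering domain.

*Properties (E) and (O).* In both cases $f^{n_k}(K)\subset D_k$, so $f^{n_k}\to\infty$ uniformly on $K$. In case (E) we have $n_k=k$, and this is the claim.

In case (O), condition $(S_k)$ also gives $|f^{n_k+1}-p_k|<2^{-k}$ on $K$. By the choice of $(p_k)$, every point of $\partial K$ is the uniform limit on $K$ of a subsequence of the iterates.

This proves Theorem 2, and with it Theorem 1. ∎

## 4. Remarks

1. The function $f$ is transcendental. The points of $\partial K$ lie in $J(f)$ and have unbounded orbits, which is impossible for a polynomial.

2. In case (O) the itinerary of $K$ is explicit. We have $n_k=2^{k+1}-2$, and the words $w_k=i(0)\,i(1)\cdots i(n_k-1)$ satisfy $w_{k+1}=w_k\,k\,w_k\,k$. So $K$ visits the discs $D_i$ in the order
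$$0,0,1,\ \ 0,0,1,2,\ \ 0,0,1,\ \ 0,0,1,2,3,\ \dots$$
Before it enters a new disc, it repeats its entire past.
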